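# HEAVY-TRAFFIC APPROXIMATION FOR FRACTIONALLY INTEGRATED RANDOM WALKS: AN EXACT CRITERION AND A SHARP LOGARITHMIC THRESHOLD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the all-time maximum of a fractionally integrated random walk with small negative drift to be approximated by that of a fractional Lévy stable process. The innovations may have any centered distribution attracted to a stable law of index $\alpha\in(1,2]$. Regular variation of the coefficients is not enough. The sharp bound on their relative remainder is essentially $o\bigl((\log n)^{-1+1/\alpha}\bigr)$, and new limit laws appear at that rate.

**Keywords:** heavy traffic, ruin probability, fractional random walk, FARIMA process, fractional Lévy stable process, invariance principle.

## 1. Introduction

This paper determines when the ruin probability of a nonstationary claim process with long memory has a fractional stable limit as the safety loading vanishes. The claim processes are linear filters of independent innovations. They include the FARIMA processes integrated to an order $\gamma>1$.

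For random walks, the heavy-traffic approximation goes back to Kingman (1961) and Prohorov (1963). The infinite variance case is treated by Boxma and Cohen (1999) and Shneer and Wachtel (2009), among others. With dependent input one usually combines an invariance principle with a separate estimate ruling out late ruin. See Szczotka and Woyczyński (2003) and, for Gaussian input, Dębicki, Kosiński and Mandjes (2011). Invariance principles for heavy-tailed linear processes were obtained by Astrauskas (1983), Avram and Taqqu (1992), and Barbe and McCormick (2010).

The closest result to ours is Theorem 2.2 of Barbe and McCormick (2011a); their companion paper (2011b) concerns $\gamma<1$. That theorem requires $1<\alpha<2$, and coefficients that are both normalized regularly varying and equal to a power up to a polynomially small relative error. It also requires a similar second-order condition on the upper tail of the innovations, and a further condition on the lower tail. The authors expected the second-order tail condition to be superfluous. We know of no later improvement.

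We remove all the extra conditions on the innovations and allow $\alpha=2$. For increasing coefficients this could be done by a summation by parts, so the substance lies in finding what the coefficients must satisfy. We prove three things.

- For arbitrary real coefficients, the approximation is equivalent to a one-sided invariance principle on a bounded time interval. Late ruin is then automatically negligible.
- For regularly varying coefficients the approximation may fail, and we describe what replaces it.
- The polynomial rate can be replaced by a logarithmic one, which is optimal for every distribution of the innovations.

Several classical ideas are used. Lemma 3.4.1 is a variant of the Lévy–Ottaviani argument. Moment comparisons like Lemma 3.1.1 are studied in Kwapień and Woyczyński (1992). The exponent $1-1/\alpha$ in entropy integrals comes from Marcus and Pisier (1984). Proposition 2.5 rests on a computation familiar from Derrida's (1981) random energy model.

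The letter $C$ denotes a positive constant that may vary from line to line. We use the uniform convergence theorem, Potter's bounds and Karamata's theorems as in Bingham, Goldie and Teugels (1989).

## 2. Main results

Let $g(x)=\sum_{i\ge0}g_ix^i$ be a real power series converging on $(-1,1)$. Let $X,X_1,X_2,\dots$ be independent with distribution function $F$. The $(g,F)$-process of Barbe and McCormick is
$$S_n=\sum_{0\le i<n}g_iX_{n-i},\qquad n\ge0 .$$
We write $g_{[0,t)}=\sum_{0\le i<t}g_i$. Two assumptions hold throughout:
$$b(x)=g(1-1/x)/\Gamma(1+\gamma)\ \text{ is regularly varying of index }\gamma>1;\tag{2.1}$$
$$F\text{ is centered and attracted to a stable law of index }\alpha\in(1,2].\tag{2.2}$$
If $(g_n)$ is regularly varying of index $\gamma-1$, then (2.1) holds and $g_{[0,n)}\sim ng_n/\gamma\sim b(n)$.

By (2.2) there is a function $c$, regularly varying of index $1/\alpha$, such that
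$$L_x(t)=\frac1{c(x)}\sum_{l\le xt}X_l$$
converges in distribution in Skorokhod's space, as $x\to\infty$, to a centered stable Lévy process $L$. If $\alpha=2$, we take $L$ to be a standard Brownian motion. If $\alpha<2$, we normalize so that $x\mathrm P\{X>c(x)\}\to p$ and $x\mathrm P\{X<-c(x)\}\to q$, with $p+q=1$. The Lévy measure $\nu$ of $L$ then satisfies $\nu(y,\infty)=py^{-\alpha}$ and $\nu(-\infty,-y)=qy^{-\alpha}$. Either $p$ or $q$ may vanish.

Put
$$k(x)=x/c(x),\qquad d(x)=b(x)/k(x),\qquad H=\gamma-1+1/\alpha ,$$
so that $d$ is regularly varying of index $H$. Only the asymptotic behavior of $b$ and $c$ matters. We take them positive and continuous on $[1,\infty)$, with $k$ increasing. Define
$$Z(t)=\gamma\int_0^t(t-s)^{\gamma-1}\,dL(s),\qquad Z_x(t)=\gamma\int_0^t(t-s)^{\gamma-1}\,dL_x(s).$$

For a small drift $a$, let $\Lambda$ solve $ak(\Lambda)=1$ and set
$$M_\Lambda=\frac1{d(\Lambda)}\sup_{n\ge0}\bigl(S_n-ag_{[0,n)}\bigr).$$
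The *heavy-traffic approximation* is the statement
$$M_\Lambda\ \xrightarrow{\ d\ }\ \sup_{t\ge0}\bigl(Z(t)-t^\gamma\bigr)\qquad(\Lambda\to\infty).\tag{HT}$$
The limit is almost surely finite by Lemma 3.2.1. The normalization $d(\Lambda)=ab(\Lambda)$ is the one used in the proof of Barbe and McCormick (2011a); their statement omits the factor $\Gamma(1+\gamma)$.

The *invariance principle* is the statement that, for the topology of locally uniform convergence,
$$S_{\lfloor x\,\cdot\rfloor}/d(x)\ \xrightarrow{\ d\ }\ Z\qquad(x\to\infty).\tag{IP}$$

We measure the departure of the coefficients from a pure power by
$$r_{x,i}=\frac{xg_i}{b(x)}-\gamma\Bigl(\frac ix\Bigr)^{\gamma-1},$$
with $r_{x,i}=0$ for $i<0$. The corresponding part of the process is
$$R_{x,m}=\frac{S_m}{d(x)}-Z_x\Bigl(\frac mx\Bigr)=\frac1{c(x)}\sum_{0\le i<m}r_{x,i}X_{m-i}.$$
Finally, set $\theta_0=0$ and $\theta_n=\mathrm E\max_{0\le m\le n}R_{n,m}\ge0$.

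**Theorem 2.1.** *Assume (2.1) and (2.2).*

*(i) (HT) holds if and only if*
$$\max_{0\le m\le n}R_{n,m}\to0\quad\text{in probability.}\tag{2.3}$$
*In that case $n^{-1}\sum_{i<n}|r_{n,i}|\to0$.*

*(ii) (IP) implies (HT).*

*(iii) If $\alpha<2$ and $pq>0$, then (HT) and (IP) are equivalent. They hold if and only if $(g_n)$ is regularly varying of index $\gamma-1$ and $\theta_n\to0$.*

For regularly varying coefficients, any failure of (HT) comes from a deterministic shift of the boundary.

**Theorem 2.2.** *Let $(g_n)$ be regularly varying of index $\gamma-1$. Then $M_\Lambda$ is tight as $\Lambda\to\infty$ if and only if $(\theta_n)$ is bounded. In that case, the Lévy distance between the distributions of $M_\Lambda$ and*
$$\sup_{t\ge0}\bigl(Z(t)+\theta_{\lfloor\Lambda t\rfloor}t^H-t^\gamma\bigr)$$
*tends to $0$. Moreover, (HT) holds if and only if $\theta_n\to0$.*

We turn to explicit conditions. For $1\le K\le n$, put
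$$w(n,K)=k(n)/k(n/K),\qquad w_n=w(n,\log n)\quad(n\ge3).$$
The sequence $(w_n)$ is slowly varying, and $w_n=(\log n)^{1-1/\alpha+o(1)}$. If $c(x)\sim Cx^{1/\alpha}$, then $w_n\sim(\log n)^{1-1/\alpha}$.

Let $v_n(\epsilon)$ be the least number of intervals into which $\{0,\dots,n-1\}$ can be cut so that $(g_i)$ oscillates by at most $\epsilon g_n$ on each of them.

**Theorem 2.3.** *Let $(g_n)$ be regularly varying of index $\gamma-1$, and suppose that*
$$\lim_{\delta\to0}\limsup_{n\to\infty}\int_0^\delta w\bigl(n,1+\log v_n(\epsilon)\bigr)\,d\epsilon=0.\tag{2.4}$$
*Then $\mathrm E\max_{m\le n}|R_{n,m}|\to0$, and both (IP) and (HT) hold.*

**Theorem 2.4.** *Let $(h_n)$ be positive, nondecreasing and regularly varying of index $\gamma-1$. Let $(\epsilon_n)$ be nonnegative and nonincreasing. Then (HT) holds for every $g$ satisfying $|g_n-h_n|\le\epsilon_nh_n$ if and only if*
$$\epsilon_nw_n\to0 .$$
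*When this fails, the counterexample can be chosen with $g_n\sim h_n$. If $(\epsilon_nw_n)$ is unbounded, it can also be chosen so that $M_\Lambda$ is not tight.*

Normalized regularly varying coefficients of positive index are ultimately increasing. Hence either of the two conditions that Barbe and McCormick (2011a) place on the coefficients suffices alone, for every $F$ satisfying (2.2). Mere regular variation suffices for no such $F$.

At the threshold, the limit can be computed.

**Proposition 2.5.** *Let $\alpha<2$, $\lambda\ge0$, and $(h_n)$ be as in Theorem 2.4. Let $(\eta_n)$ be independent symmetric signs, independent of the innovations. Set $g_n=h_n(1+\lambda\eta_n/w_n)$ for $n\ge3$, and $g_n=h_n$ otherwise. For almost every sequence of signs,*
$$M_\Lambda\xrightarrow{\ d\ }\sup_{t\ge0}\bigl(Z(t)+\lambda\theta t^H-t^\gamma\bigr),$$
*where*
$$\theta=\alpha(\alpha-1)^{1/\alpha-1}B^{1/\alpha},\qquad B=\frac{\gamma^\alpha}{\alpha H}\int_0^\infty\frac{\tanh x}{x^\alpha}\,dx .$$

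**Example.** Consider the seasonal FARIMA process with $g(x)=(1-x)^{-\gamma}(1+x)^{-\gamma'}$, where $\gamma'>0$. Darboux's method gives
$$g_n=\frac{n^{\gamma-1}}{2^{\gamma'}\Gamma(\gamma)}\bigl(1+O(1/n)\bigr)+(-1)^n\frac{n^{\gamma'-1}}{2^{\gamma}\Gamma(\gamma')}\bigl(1+O(1/n)\bigr).$$
By Theorems 2.4 and 2.1(i), (HT) holds if and only if $\gamma'<\gamma$. Normalized regular variation already fails for $\gamma'\ge\gamma-1$.

**Remark.** The condition $pq>0$ cannot be dropped from Theorem 2.1(iii). Let $X$ be bounded below, and obtain $(g_n)$ from $(h_n)$ by setting $g_{2^j}=0$ for all $j$. This increases each $S_m$, $m\le n$, by at most $Ch_n=o(d(n))$. So (2.3) and (HT) still hold, although $(g_n)$ is not regularly varying.

Criterion (2.3) is exact, but it is not a closed formula in the coefficients, and we do not have such a formula. We do not treat $\gamma=1$.

## 3. Proof of Theorem 2.1

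Steps 1 and 2 collect estimates on weighted sums and on $Z_x$. Step 3 shows that $M_x$ is asymptotically at least the corresponding maximum for $Z_x$. Step 4 rules out late ruin and proves sufficiency. Step 5 proves necessity: half of the innovations are used to make $Z_n(t)-t^\gamma$ flat, so that any large value of the remainder produced by the other half shows up in $M_n$.

### 3.1. Step 1

Fix $\beta\in(1,\alpha)$ and put $V(x)=\mathrm EX^2\mathbb 1\{|X|\le x\}$. By Feller (1971, §XVII.5), $xV(c(x))/c(x)^2$ has a positive finite limit, and
$$\mathrm E|X|^s\mathbb 1\{|X|>x\}=O\bigl(x^{s-2}V(x)\bigr),\qquad 0\le s<\alpha .$$
Hence, for $x\ge1$,
$$xV(c(x))\le Cc(x)^2,\qquad x\,\mathrm E|X|\mathbb 1\{|X|>c(x)\}\le Cc(x).\tag{3.1.1}$$

By Jensen's inequality, replacing some innovations by $0$ cannot increase the expectation of a convex function of the innovations. We call this *deletion*.

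**Lemma 3.1.1.** *There are positive constants $C$ and $\pi_0$ such that every sum $\xi=\sum_{l\in A}u_lX_l$, with $\#A=N\ge1$, satisfies*

*(i) $\displaystyle\frac1{Ck(N)}\sum_{l\in A}|u_l|\le\mathrm E|\xi|\le Cc(N)\max_{l\in A}|u_l|$;*

*(ii) $\|\xi\|_\beta\le C\,\mathrm E|\xi|$;*

*(iii) $\mathrm P\{\xi\ge\mathrm E|\xi|/4\}\ge\pi_0$.*

**Proof.** Let $Q=(\sum u_l^2X_l^2)^{1/2}$. By the Marcinkiewicz–Zygmund inequality, $\|\xi\|_s$ and $\|Q\|_s$ are within constant factors of each other for $s=1$ and $s=\beta$.

(i) Let $W=\sum_{l\in A}X_l$. Truncation at $c(N)$ and (3.1.1) give $\mathrm E|W|\le Cc(N)$. Convergence in distribution gives $\mathrm E|W|\ge c(N)/C$. The upper bound follows because $Q$ increases with each $|u_l|$. For the lower bound we may take $u_l\ge0$, and then $\mathrm E(\xi\mid W)=WN^{-1}\sum u_l$.

(ii) Normalize so that $\mathrm EQ=1/2$. Then $|u_l|\le1/\mathrm E|X|$ and $\mathrm P\{Q\le1\}\ge1/2$. Therefore
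$$\frac1{2e}\le\mathrm Ee^{-Q^2}\le\exp\Bigl(-\frac12\sum_l\mathrm E\min(u_l^2X^2,1)\Bigr),$$
and the last sum is at most $4$. For bounded $u$, Feller's estimate gives $\mathrm E|uX|^\beta\mathbb 1\{|uX|>1\}\le C\,\mathrm E\min(u^2X^2,1)$. Hence the right side of
$$Q^\beta\le\Bigl(\sum\min(u_l^2X_l^2,1)\Bigr)^{\beta/2}+\sum|u_lX_l|^\beta\mathbb 1\{|u_lX_l|>1\}$$
has bounded expectation.

(iii) Since $\mathrm E\xi_+=\mathrm E|\xi|/2$, Hölder's inequality gives
$$\mathrm E|\xi|/4\le\|\xi\|_\beta\,\mathrm P\{\xi\ge\mathrm E|\xi|/4\}^{1-1/\beta}.$$
Now apply (ii). ∎

**Lemma 3.1.2.** *Let $|u_i|\le\epsilon$, let $J\subset\{0,\dots,n\}$ be nonempty, and set $Y=\max_{m\in J}\sum_{i<m}u_iX_{m-i}$. Then $\mathrm E|Y-\mathrm EY|\le C\epsilon c(n)$.*

**Proof.** Changing one innovation by $x$ changes $Y$ by at most $\epsilon|x|$. By (3.1.1), replacing each $X_l$ by $X_l\mathbb 1\{|X_l|\le c(n)\}$ changes $Y$ by at most $C\epsilon c(n)$ in $\mathrm L^1$.

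The Efron–Stein inequality bounds the variance by half the sum of the mean squared changes caused by resampling one variable. After truncation this is at most $\epsilon^2nV(c(n))\le C\epsilon^2c(n)^2$. ∎

If $(g_n)$ is regularly varying of index $\gamma-1$, then $\max_{i\le xT}|r_{x,i}|\to0$ for each $T$. In that case, uniformly in nonempty $J\subset[0,xT]$,
$$\mathrm E\Bigl|\max_{m\in J}R_{x,m}-\mathrm E\max_{m\in J}R_{x,m}\Bigr|\to0.\tag{3.1.2}$$

### 3.2. Step 2

Fix $\rho>\max\bigl(1,1/(\gamma-1)\bigr)$. Let $\mathcal B$ be the space $\mathrm L^\rho\bigl([0,\infty),(1+s)^{-\rho-1}ds\bigr)$, with norm $\|\cdot\|$. Let $\mathcal C$ be the space of continuous functions on $[0,\infty)$ that are $o(t^\gamma)$ at infinity, with norm $\sup_t|f(t)|/(1+t)^\gamma$. Define
$$If(t)=\gamma(\gamma-1)\int_0^t(t-s)^{\gamma-2}f(s)\,ds,\qquad\Phi(f)=\sup_{t\ge0}\bigl(f(t)-t^\gamma\bigr).$$
Integration by parts gives $Z=IL$ and $Z_x=IL_x$.

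**Lemma 3.2.1.** *(i) $I$ is bounded from $\mathcal B$ to $\mathcal C$, and $\Phi$ is finite and continuous on $\mathcal C$.*

*(ii) $L_x$ converges in distribution to $L$ in $\mathcal B$.*

*(iii) $L$ lies in any given open ball of $\mathcal B$ with positive probability.*

**Proof.** (i) Hölder's inequality gives
$$|If(t)|\le C\|f\|(1+t)^{1+1/\rho}t^{\gamma-1-1/\rho}\le C\|f\|(1+t)^\gamma.$$
Continuous functions with compact support are dense in $\mathcal B$ and are mapped into $\mathcal C$. On a small ball of $\mathcal C$, the supremum defining $\Phi$ can be restricted to a fixed compact interval.

(ii) Skorokhod convergence implies convergence in $\mathrm L^\rho[0,T]$. By Doob's inequality and Lemma 3.1.1,
$$\mathrm E\sup_{t\le T}|L_x(t)|\le Cc(xT)/c(x)\le CT^{1/\beta},\qquad x,T\ge1.\tag{3.2.1}$$
Summing over dyadic intervals gives $\mathrm E\|L_x\mathbb 1_{[T,\infty)}\|\le CT^{1/\beta-1}$. The same bound holds for $L$.

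(iii) A Lévy process of unbounded variation stays in $[-\epsilon,\epsilon]$ on a bounded time interval with positive probability, for every $\epsilon>0$ (Simon, 2001; see Aurzada and Dereich, 2009, Proposition 1.1). This applies to $L(t)-\lambda t$ for every real $\lambda$.

Let $f$ be continuous and piecewise linear, with $f(0)=0$ and support in $[0,T]$. Such functions are dense in $\mathcal B$. By independence of increments, the event $\sup_{t\le T}|L(t)-f(t)|<\epsilon$ has positive probability. On this event,
$$\|L-f\|\le\epsilon\|1\|+\|(L-L(T))\mathbb 1_{[T,\infty)}\|.$$
The last term is independent of the event and tends to $0$ in probability as $T\to\infty$. ∎

Thus $Z_x$ converges in distribution to $Z$ in $\mathcal C$. In particular, $\widetilde M_x=\Phi(Z_x)$ converges in distribution to the limit in (HT).

The definitions also give
$$R_{x,m}=\frac{d(y)}{d(x)}R_{y,m}+\Bigl(\frac{b(y)x^\gamma}{b(x)y^\gamma}-1\Bigr)Z_x(m/x).$$
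Take $y=\lfloor xT\rfloor$ and use (3.2.1). Locally uniformly in $T>0$, we have $d(y)/d(x)\to T^H$ and
$$\mathrm E\max_{m\le y}\Bigl|R_{x,m}-\frac{d(y)}{d(x)}R_{y,m}\Bigr|\to0.\tag{3.2.2}$$

### 3.3. Step 3

**Lemma 3.3.1.** *Each of (HT), (IP) and (2.3) implies*
$$\mathrm E|S_n|=O(d(n)).\tag{3.3.1}$$

**Proof.** Under (IP) or (2.3), the sequence $\max_{m\le n}S_m/d(n)$ is tight, so Lemma 3.1.1(iii) gives the result.

Assume (HT). Lemma 3.1.1(i) gives $|g_{[0,n)}|\le C_1k(n)\mathrm E|S_n|$ for some $C_1\ge1$. Choose $\Lambda$ with $k(\Lambda)=8C_1k(n)$. By Lemma 3.1.1(iii),
$$\mathrm P\{d(\Lambda)M_\Lambda\ge\mathrm E|S_n|/8\}\ge\pi_0 .$$
Since $\Lambda=O(n)$ and $M_\Lambda$ is tight, (3.3.1) follows. ∎

**Lemma 3.3.2.** *Under (3.3.1), $G_x(t)=g_{[0,xt)}/b(x)$ converges to $t^\gamma$ locally uniformly, and $M_x\ge\widetilde M_x-o_P(1)$.*

**Proof.** By deletion and Lemma 3.1.1(i), every nonempty $A\subset[0,n)$ satisfies
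$$\sum_{i\in A}|g_i|\le Cd(n)k(\#A).\tag{3.3.2}$$
Therefore $|G_x(t)|\le C(1+t)^{\gamma+1}$. Moreover, on intervals of length $\delta$ in $[0,T]$, the oscillation of $G_x$ is at most $C_T\delta^{1-1/\alpha}+o(1)$. So every sequence $x\to\infty$ has a subsequence along which $G_x$ converges locally uniformly to a continuous function. By (2.1), for $s>0$,
$$s\int_0^\infty e^{-st}G_x(t)\,dt=\frac{g(e^{-s/x})}{b(x)}\to\Gamma(1+\gamma)s^{-\gamma}.$$
This identifies the limit as $t^\gamma$. Consequently, uniformly over intervals $J\subset[0,xT]$,
$$\sum_{i\in J}r_{x,i}=o(x).\tag{3.3.3}$$

Fix $t\ge0$ and $\delta>0$. The average of $R_{x,m}$ over $m\in[xt,x(t+\delta)]$ has the form $\sum_{l\le x(t+\delta)}u_lX_l/c(x)$, where $\max|u_l|\to0$ by (3.3.3). It tends to $0$ in $\mathrm L^1$ by Lemma 3.1.1(i). Since
$$M_x=\sup_{m\ge0}\bigl(Z_x(m/x)+R_{x,m}-G_x(m/x)\bigr)$$
and a supremum is at least an average, we get
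$$M_x\ge\min_{t\le s\le t+\delta}\bigl(Z_x(s)-s^\gamma\bigr)-o_P(1).$$
Apply this to the multiples $t$ of $\delta$ in $[0,T]$. Tightness of $Z_x$ in $\mathcal C$ then allows us to let $\delta\to0$ and $T\to\infty$. ∎

### 3.4. Step 4

The next lemma replaces Kolmogorov's maximal inequality. It holds for arbitrary coefficients.

**Lemma 3.4.1.** *Let $y\ge0$ and let $n,N$ be positive integers. If $\mathrm P\{\max_{m\le Nn}S_m>y\}\le\pi_0/2$, then $\mathrm P\{\max_{m\le n}S_m>y\}\le1/N$.*

**Proof.** For $1\le j\le N$ and $m\le n$, let $S^{(j)}_m=\sum_{i<m}g_iX_{(j-1)n+m-i}$. The events $A_j=\{\max_{m\le n}S^{(j)}_m>y\}$ are independent and equally likely.

Consider the event that $j$ is the *last* index for which $A_j$ occurs and that $m$ is the first time at which $S^{(j)}_m>y$. It depends only on the $X_l$ with $l>(j-1)n$. The difference $S_{(j-1)n+m}-S^{(j)}_m$ is a linear combination of the earlier innovations. It is therefore independent of that event, and it is nonnegative with probability at least $\pi_0$.

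Summing over $j$ and $m$ gives $\pi_0\mathrm P(\bigcup_jA_j)\le\pi_0/2$. Thus $(1-\mathrm P(A_1))^N\ge1/2$, whence $N\mathrm P(A_1)\le\log2$. ∎

**Proposition 3.4.2.** *If $g_{[0,n)}\sim b(n)$ and $\max_{m\le n}S_m/d(n)$ is tight, then*
$$\lim_{T\to\infty}\limsup_{\Lambda\to\infty}\mathrm P\bigl\{\exists m>T\Lambda:\ S_m>g_{[0,m)}/k(\Lambda)\bigr\}=0 .$$

**Proof.** Choose $A$ such that $\mathrm P\{\max_{m\le n}S_m>Ad(n)\}\le\pi_0/2$ for all $n$. Put $n_j=\lfloor2^jT\Lambda\rfloor$ and $\zeta=(1-1/\alpha)/2$. For $T\ge1$, large $\Lambda$ and $n_{j-1}<m\le n_j$, Potter's bound gives
$$g_{[0,m)}/k(\Lambda)\ge(2^jT)^\zeta d(n_j)/C.$$
Since $H<\gamma$, we also have $d(Nn)\le CN^\gamma d(n)$. So, for large $T$, there are integers $N_j\ge(2^jT)^{\zeta/\gamma}/C$ such that the right side above is at least $Ad(N_jn_j)$. By Lemma 3.4.1, the probability in the statement is at most
$$\sum_{j\ge1}1/N_j\le CT^{-\zeta/\gamma}.\qquad∎$$

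Under (2.3) or (IP), Step 3 shows that the proposition applies. Hence, except on an event whose probability is small for large $T$,
$$M_\Lambda=\max_{m\le T\Lambda}\bigl(S_m/d(\Lambda)-G_\Lambda(m/\Lambda)\bigr).$$

Under (IP), the right side converges in distribution to $\sup_{t\le T}(Z(t)-t^\gamma)$. Letting $T\to\infty$ proves Theorem 2.1(ii).

Under (2.3), the right side is at most $\widetilde M_\Lambda+o_P(1)$, by (3.2.2). With Lemma 3.3.2 this gives $M_\Lambda-\widetilde M_\Lambda\to0$ in probability, and hence (HT).

### 3.5. Step 5

Assume (HT), so that (3.3.1) holds. The bounded variable $\arctan M_n-\arctan\widetilde M_n$ has mean tending to $0$. Its negative part tends to $0$ in probability by Lemma 3.3.2. Since $\widetilde M_n$ is tight, it follows that
$$M_n-\widetilde M_n\to0\quad\text{in probability.}\tag{3.5.1}$$

Let $\phi(s)=\min(s,1)$, so that $I\phi(t)=t^\gamma-(t-1)_+^\gamma$. Fix $\epsilon>0$. By Lemma 3.2.1(i), there is $\delta>0$ such that $\|f-\phi\|<2\delta$ implies both $\Phi(If)\le\epsilon$ and $If(t)\ge t^\gamma-\epsilon$ on $[0,1]$. On the event $\|L_n-\phi\|<2\delta$, (3.5.1) then gives
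$$\max_{m\le n}R_{n,m}\le M_n+\epsilon+o(1)\le2\epsilon+o_P(1).$$
Thus
$$\mathrm P\Bigl\{\|L_n-\phi\|<2\delta,\ \max_{m\le n}R_{n,m}>3\epsilon\Bigr\}\to0.\tag{3.5.2}$$
It remains to remove the restriction on $L_n$.

**Lemma 3.5.1.** *For each $n$, the positive integers can be partitioned into two sets $\mathcal N'$ and $\mathcal N''$, which alternate beyond $n$, with the following property. For $\mathcal N$ equal to either set, uniformly in $m\le n$ and in intervals $J\subset[1,n]$,*
$$\#(\mathcal N\cap J)=\#J/2+o(n),\qquad\sum_{l\in\mathcal N\cap J}r_{n,m-l}=o(n).$$

**Proof.** By (3.3.2), $\sum_{i<n}|r_{n,i}|\le Cn$ and $\max_{i<n}|r_{n,i}|\le Cc(n)$. Hence $\sum_{i<n}r_{n,i}^2\le Cnc(n)$.

Assign each $l\le n$ to one of the two sets by tossing a fair coin. By Hoeffding's inequality, each of the $O(n^3)$ sums in the statement deviates from its mean by more than $nk(n)^{-1/4}$ with probability at most $2\exp(-k(n)^{1/2}/C)$. For large $n$, some assignment avoids all these deviations. The means have the required form by (3.3.3). ∎

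Fix such a partition. Split $L_n=L_n'+L_n''$ and $R_{n,m}=R'_m+R''_m$ according to the set containing the index of each innovation. The primed and double-primed variables are independent.

Each of $L'_n$ and $L''_n$ is distributed as $L_n$ composed with a deterministic time change tending to $t/2$, and each satisfies (3.2.1). As in Lemma 3.2.1(ii), both converge in distribution to $2^{-1/\alpha}L$ in $\mathcal B$. Lemma 3.1.1, deletion and (3.3.1) also give
$$\max_{m\le n}\|R''_m\|_\beta\le C.\tag{3.5.3}$$

**Lemma 3.5.2.** *If $\Psi$ is bounded and Lipschitz on $\mathcal B$, then $\max_{m\le n}|\mathrm E\,R''_m\Psi(L''_n)|\to0$.*

**Proof.** Fix an integer $N$, and let $J_j=\mathcal N''\cap\bigl((j-1)n/N,\,jn/N\bigr]$ for $1\le j\le N$. Let $\mathcal G$ be generated by the sums $\sum_{l\in J_j}X_l$ and by the $X_l$ with $l>n$. By exchangeability within each $J_j$,
$$\mathrm E(R''_m\mid\mathcal G)=\sum_{j\le N}\frac{\sum_{l\in J_j}r_{n,m-l}}{\#J_j}\cdot\frac{\sum_{l\in J_j}X_l}{c(n)}.$$
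By Lemmas 3.5.1 and 3.1.1(i), this tends to $0$ in $\mathrm L^1$, uniformly in $m\le n$.

Let $L''_{n,N}(t)$ equal $L''_n(\lfloor Nt\rfloor/N)$ for $t\le1$ and $L''_n(t)$ for $t>1$. This process is $\mathcal G$-measurable, so the conclusion holds with $L''_{n,N}$ in place of $L''_n$.

The difference $D=L''_n-L''_{n,N}$ vanishes beyond $1$. It satisfies $\mathrm E\sup|D|\le C$ and $\limsup_n\mathrm E\int|D|\le CN^{-1/\alpha}$. Since $\|D\|^\rho\le(\sup|D|)^{\rho-1}\int|D|$, the norm $\|D\|$ tends to $0$ in probability as $n\to\infty$ and then $N\to\infty$. Hölder's inequality and (3.5.3) complete the proof. ∎

Fix $f\in\mathcal B$ and set $\Psi_n=\bigl(1-\|L''_n+f-\phi\|/\delta\bigr)_+$. By Lemma 3.2.1(iii), $\mathrm E\Psi_n$ has a positive limit. By Lemma 3.5.2, $\mathrm E(R''_m+\epsilon)\Psi_n$ is therefore bounded away from $0$, uniformly in $m\le n$, for large $n$. Hölder's inequality and (3.5.3) yield $\pi_1>0$ such that, for large $n$,
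$$\min_{m\le n}\mathrm P\{R''_m>-\epsilon,\ \Psi_n>0\}\ge\pi_1 .$$

Consider the event
$$A_f=\Bigl\{\|L'_n-f\|<\delta,\ \max_{m\le n}R'_m>4\epsilon\Bigr\}.$$
On $A_f$, let $\tau$ be the first $m$ with $R'_m>4\epsilon$. If in addition $R''_\tau>-\epsilon$ and $\Psi_n>0$, then the event in (3.5.2) occurs. By independence, the probability in (3.5.2) is at least $\pi_1\mathrm P(A_f)$. Hence $\mathrm P(A_f)\to0$.

The sequence $(L'_n)$ is tight in $\mathcal B$. So finitely many balls of radius $\delta$ contain $L'_n$ with probability as close to $1$ as we wish, uniformly in $n$. It follows that $\mathrm P\{\max_{m\le n}R'_m>4\epsilon\}\to0$. The same holds for $R''$ by symmetry. Since $\epsilon$ is arbitrary and $R_{n,0}=0$, this proves (2.3).

### 3.6. Concluding the proof

Assume (2.3). Lemma 3.1.1(iii) gives
$$\max_{m\le n}\mathrm E|R_{n,m}|\to0.\tag{3.6.1}$$
Lemma 3.1.1(i) then gives $n^{-1}\sum_{i<n}|r_{n,i}|\to0$. This completes part (i).

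Assume in addition that $\alpha<2$ and $pq>0$. Suppose that $r_{2n,n}\ge\epsilon>0$ along a subsequence. For $1\le l\le n$, let $A_l$ be the event that

- $l$ is the only index in $[1,n]$ with $X_l>c(2n)$, and
- $R_{2n,n+l}-r_{2n,n}X_l/c(2n)>-\epsilon/2$.

The variable in the second condition does not involve $X_l$. By deletion and (3.6.1), it tends to $0$ in $\mathrm L^1$, uniformly in $l$. The events $A_l$ are disjoint, so the probability of their union tends to $(p/2)e^{-p/2}>0$. On $A_l$ we have $R_{2n,n+l}>\epsilon/2$, which contradicts (2.3).

The lower tail excludes $r_{2n,n}\le-\epsilon$ in the same way. Thus $r_{2n,n}\to0$, that is, $g_n\sim\gamma b(n)/n$. Now (3.1.2) and (2.3) give $\theta_n\to0$.

The functions $\mathrm E(X-t)_+$ and $\mathrm E(-X-t)_+$ are positive and continuous on $[0,\infty)$, and their ratio tends to $p/q$. So there is $C\ge1$ such that, for $t\ge0$ and both choices of sign,
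$$\mathrm E(\mp X-t)_+\le C\,\mathrm E(\pm X-t)_+\le\mathrm E(\pm CX-t)_+ .$$
Since $X$ is centered, this says that $-X$ is dominated by $CX$ in the convex order. Replacing the innovations one at a time gives $\mathrm E\max_{m\le n}(-R_{n,m})\le C\theta_n$.

Hence $\mathrm E\max_{m\le n}|R_{n,m}|\to0$, and (IP) follows from (3.2.2) and Lemma 3.2.1. Conversely, $\theta_n\to0$ implies (2.3). Together with (i) and (ii), this proves (iii). ∎

## 4. Proof of Theorem 2.2

By (3.1.2), $\max_{m\le n}R_{n,m}-\theta_n\to0$ in probability. With Theorem 2.1(i), this proves the last assertion. It also gives $M_n\ge\theta_n-O_P(1)$, so $M_\Lambda$ is not tight if $(\theta_n)$ is unbounded.

Suppose that $(\theta_n)$ is bounded. Then Proposition 3.4.2 applies. The function $\varphi_x(t)=\mathrm E\max_{m\le xt}R_{x,m}$ is nonnegative and nondecreasing. By (3.2.2), and by monotonicity near $0$,
$$\varphi_x(t)=\theta_{\lfloor xt\rfloor}t^H+o(1)\quad\text{locally uniformly on }[0,\infty).\tag{4.1}$$

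Fix $T$ and $\delta$. Put $s=\lfloor\delta x\rfloor$, $N=\lceil T/\delta\rceil+1$, and $J_j=[(j-1)s,js]$ for $1\le j\le N$. Deleting $X_1,\dots,X_s$ turns $(R_{x,m})_{m\in J_{j+1}}$ into a copy of $(R_{x,m})_{m\in J_j}$. Hence $\mu_j=\mathrm E\max_{m\in J_j}R_{x,m}$ is nondecreasing in $j$.

By (3.1.2), each of these maxima is within $o(1)$ of its mean in $\mathrm L^1$. Therefore $\varphi_x(js/x)=\mu_j+o(1)$, and
$$\max_{m\in J_j}R_{x,m}=\varphi_x(js/x)+o_P(1).$$

Let $\omega$ be the largest oscillation of $Z_x(t)-t^\gamma$ on the intervals $J_j/x$. Both
$$\max_{m\le Ns}\Bigl(\frac{S_m}{d(x)}-G_x\Bigl(\frac mx\Bigr)\Bigr)\qquad\text{and}\qquad\sup_{t\le Ns/x}\bigl(Z_x(t)+\varphi_x(t)-t^\gamma\bigr)$$
are within $\omega+o_P(1)$ of
$$\max_{1\le j\le N}\bigl(Z_x(js/x)+\varphi_x(js/x)-(js/x)^\gamma\bigr).$$

Let $\delta\to0$ and then $T\to\infty$. We use (4.1), Proposition 3.4.2, tightness of $Z_x$ in $\mathcal C$, and $H<\gamma$. This gives
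$$M_x-\sup_{t\ge0}\bigl(Z_x(t)+\theta_{\lfloor xt\rfloor}t^H-t^\gamma\bigr)\to0\quad\text{in probability.}$$
Finally, take versions of $Z_x$ converging almost surely to $Z$ in $\mathcal C$. Replacing $Z_x$ by $Z$ changes the supremum by $o(1)$. ∎

## 5. Proofs of Theorems 2.3 and 2.4

### 5.1. A maximal inequality

The function $w(n,K)$ increases with $K$ and satisfies
$$w(n,K)\le CK,\qquad c(n)w(n,K)=Kc(n/K).$$

**Lemma 5.1.1.** *Let $1\le v\le n$, and set $u_i=0$ for $i<0$. If $|u_i|\le1$ and $\sum_{0\le i<n}|u_i-u_{i-1}|\le4v$, then*
$$\mathrm E\max_{m\le n}\Bigl|\sum_{i<m}u_iX_{m-i}\Bigr|\le Cc(n)\,w(n,1+\log v).$$

**Proof.** Put $K=1+\log v$ and $y=c(n/K)$. By symmetrization, at the cost of a factor $2$, we may multiply the $X_l$ by independent symmetric signs. By (3.1.1), the innovations with $|X_l|>y$ contribute at most $CKy$.

Condition on $Y_l=X_l\mathbb 1\{|X_l|\le y\}$. Let $\sigma^2=\sum_{l\le n}Y_l^2$ and $z_m=(u_{m-l}Y_l)_{l\le n}$, so that $z_0=0$ and $|z_m|\le\sigma$. The nondecreasing function
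$$\tau(m)=\sum_{1\le j\le m}\ \sum_{l\le n}|u_{j-l}-u_{j-1-l}|\,Y_l^2$$
satisfies $\tau(n)\le4v\sigma^2$ and $|z_m-z_{m'}|^2\le2|\tau(m)-\tau(m')|$. So the $z_m$ can be covered by $1+8v/\epsilon^2$ Euclidean balls of radius $\epsilon\sigma$.

Dudley's entropy bound (see Boucheron, Lugosi and Massart, 2013, Chapter 13) shows that the conditional expectation of the maximum is at most
$$C\sigma\int_0^2\sqrt{\log(2+16v/\epsilon^2)}\,d\epsilon\le C\sigma\sqrt K.$$
Finally, $\mathrm E\sigma\le C\sqrt K\,y$ by (3.1.1). ∎

### 5.2. Proof of Theorem 2.3

For a sequence $u=(u_i)_{0\le i<n}$, define the seminorm
$$N(u)=c(n)^{-1}\,\mathrm E\max_{m\le n}\Bigl|\sum_{i<m}u_iX_{m-i}\Bigr|.$$
Put $e_i=g_i/g_n$ and $\kappa_i=(i/n)^{\gamma-1}$. Since $ng_n/b(n)\to\gamma$ and $N(\kappa)\le C$, it suffices to show that $N(e-\kappa)\to0$.

Let $\delta_j=2^{-j}\delta$. Choose a sequence $u^{(j)}$ that is constant on each of $v_n(\delta_j)$ intervals and is uniformly within $\delta_j$ of $e$. The difference $u^{(j+1)}-u^{(j)}$ is bounded by $2\delta_j$ and is constant on each of at most $2v_n(\delta_{j+1})$ intervals. Lemma 5.1.1 gives
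$$N(e-u^{(0)})\le C\sum_{j\ge0}\delta_j\,w\bigl(n,1+\log v_n(\delta_{j+1})\bigr)\le C\int_0^\delta w\bigl(n,1+\log v_n(\epsilon)\bigr)\,d\epsilon .$$

Since $\max_i|e_i-\kappa_i|\to0$, for large $n$ we have $v_n(\delta)\le C/\delta$. The sequence $u^{(0)}-\kappa$ is then bounded by $2\delta$ and has variation at most $C/\delta$. By the lemma, $N(u^{(0)}-\kappa)\le C\delta\log(C/\delta)$.

Let $n\to\infty$ and then $\delta\to0$. This gives $\mathrm E\max_{m\le n}|R_{n,m}|\to0$. Now (IP) follows from (3.2.2) and Lemma 3.2.1, and (HT) from Theorem 2.1. ∎

### 5.3. Proof of Theorem 2.4

Suppose that $\epsilon_nw_n\to0$. Since $h_n/w_n$ is regularly varying of positive index,
$$\delta_n=\max_{i<n}|g_i-h_i|/g_n=o(1/w_n).$$
Monotonicity of $(h_i)$ gives $v_n(\epsilon)\le C/\epsilon$ for $4\delta_n\le\epsilon\le1$, and we always have $v_n(\epsilon)\le n$. The integral in (2.4) is therefore at most
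$$C\delta_nw_n+C\int_0^\delta\log(C/\epsilon)\,d\epsilon ,$$
so Theorem 2.3 applies.

Conversely, suppose that $\ell=\limsup\epsilon_nw_n\in(0,\infty]$. Since $w_n\to\infty$, we can decrease $(\epsilon_n)$ so that it tends to $0$ without changing $\ell$. Choose a sequence of large integers $n$, each more than twice the previous one, along which $\epsilon_nw_n\to\ell$. For each such $n$, put
$$K=\Bigl\lfloor\frac{\log n}2\Bigr\rfloor,\qquad s=\Bigl\lfloor\frac n{4K}\Bigr\rfloor\ge2^K,\qquad A=\epsilon_nh_{\lceil n/2\rceil}.$$

Let $e_j(i)=(-1)^{\lfloor i/2^{j-1}\rfloor}$ be the square wave of period $2^j$. For $1\le j\le K$, define
$$g_i=h_i+Ae_j(i)\qquad\text{if }\ n-2js\le i<n-2(j-1)s .$$
Set $g_i=h_i$ at all indices not covered by this construction. The perturbed indices lie in $[n/2,n)$. Hence $|g_i-h_i|\le\epsilon_ih_i$ and $g_i\sim h_i$.

Consider the times $m=n-t$ with $0\le t<2^K$. Delete every innovation whose index is outside the sets $J_j=\bigl(2(j-1)s,(2j-1)s\bigr]$, $1\le j\le K$. For $l\in J_j$, the lag $m-l$ lies in the $j$-th perturbed block. Therefore
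$$\mathrm E\max_{m\le n}\sum_{i<m}(g_i-h_i)X_{m-i}\ \ge\ A\,\mathrm E\max_{0\le t<2^K}\sum_{j=1}^K\xi_j(t),$$
where $\xi_j(t)=\sum_{l\in J_j}e_j(n-t-l)X_l$.

We have $\xi_j(t+2^{j-1})=-\xi_j(t)$, which lets us choose the binary digits of $t$ one at a time. Put $t_0=0$. Put $t_j=t_{j-1}$ if $\xi_j(t_{j-1})\ge0$, and $t_j=t_{j-1}+2^{j-1}$ otherwise. Since $t_K-t_j$ is a multiple of $2^j$,
$$\xi_j(t_K)=\xi_j(t_j)=|\xi_j(t_{j-1})| .$$

The variable $t_{j-1}$ is independent of the innovations indexed by $J_j$. So Lemma 3.1.1(i) gives $\mathrm E|\xi_j(t_{j-1})|\ge c(s)/C$. The expected maximum above is thus at least
$$AKc(s)/C\ge\epsilon_nw_n\,d(n)/C.$$

The remainder associated with $(h_i)$ is negligible by Theorem 2.3. Hence $\theta_n\ge\epsilon_nw_n/C-o(1)$ along our sequence, and Theorem 2.2 completes the proof. ∎

## 6. Proof of Proposition 2.5

Write $\mathrm E_X$ and $\mathrm E_\eta$ for integration over the innovations and over the signs. Put $K=\log n$, $y=c(n/K)$ and $\kappa_i=\gamma(i/n)^{\gamma-1}$. Define
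$$T_n=\frac1{Ky}\max_{0\le m\le n}\sum_{l\le m}\kappa_{m-l}\,\eta_{m-l}X_l .$$
We have $Ky=c(n)w_n$. Also, $nh_i/(b(n)w_i)=(\kappa_i+o(1))/w_n$ uniformly in $3\le i<n$. Theorem 2.3 applied to $(h_i)$ and Lemma 5.1.1 with $v=n$ give
$$\theta_n=\lambda\,\mathrm E_XT_n+o(1).$$
By Theorem 2.2, it suffices to prove that $\mathrm E_XT_n\to\theta$ almost surely. Note that $\theta=\inf_{s>0}(1+Bs^\alpha)/s$.

*Upper bound for $\mathrm ET_n$.* Let $|a_{m,l}|\le a_l$ be numbers not depending on the signs. Bounding a maximum of exponentials by their sum gives, for $s>0$,
$$\frac1K\,\mathrm E_\eta\max_{0\le m\le n}\sum_{l\le m}a_{m,l}\eta_{m-l}\le\frac{\log(n+1)+\sum_{l\le n}\log\cosh(sa_l)}{sK}.\tag{6.1}$$

For $0\le\delta<1$, let $D=\{l\le(1-\delta)n:|X_l|>\delta y\}$. We claim that, in $\mathrm L^1$,
$$\frac1K\sum_{l\in D}\log\cosh\frac{s\kappa_{n-l}X_l}y\to\psi_\delta(s)=\int_\delta^1\!\!\int_{|x|>\delta}\log\cosh(s\gamma u^{\gamma-1}x)\,\nu(dx)\,du .\tag{6.2}$$
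Indeed, $(n/K)\mathrm P\{X/y\in\cdot\}$ converges vaguely to $\nu$. The bound $\log\cosh x\le\min(x^2,|x|)$ and Karamata's theorem control the small and large values of $X/y$. The part of the sum with $|X_l|/y$ bounded has variance $O(1/K)$.

An integration by parts gives $\psi_0(s)=Bs^\alpha$ for $s>0$. Thus (6.1) with $a_l=\kappa_{n-l}|X_l|/y$ yields $\limsup\mathrm ET_n\le\theta$.

*Lower bound for $\mathrm ET_n$.* Take $\delta>0$. For $(1-\delta)n<m\le n$, set
$$\xi_m=\sum_{l\in D}\kappa_{n-l}\,\eta_{m-l}X_l/y .$$
The difference between $\xi_m$ and $\sum_{l\le m}\kappa_{m-l}\eta_{m-l}X_l/y$ is of the form treated in (6.1). We may take $a_l=\gamma|X_l|/y$ off $D$ and $a_l=\omega(\delta)|X_l|/y$ on $D$, where $\omega$ is the modulus of continuity of $\gamma u^{\gamma-1}$ on $[0,1]$.

By (6.2), $K^{-1}\mathrm E\sum_l\log\cosh(sa_l)$ tends to $0$ as $n\to\infty$ and then $\delta\to0$. Since $s$ is arbitrary, we obtain
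$$T_n\ge K^{-1}\max_m\xi_m-\Delta ,$$
where $\Delta\ge0$ and $\lim_{\delta\to0}\limsup_n\mathrm E\Delta=0$.

With probability tending to $1$, we have $\#D\le K^2$. We can then select greedily at least $\lfloor\delta n\rfloor/K^4$ values of $m$ for which the sets $m-D$ are disjoint. Given the innovations, the corresponding $\xi_m$ are independent and identically distributed. The left side of (6.2) is their cumulant generating function divided by $K$.

Any subsequence has a further subsequence along which (6.2) holds almost surely for all $s$, by convexity. The limit $\psi_\delta$ is finite and differentiable. The Gärtner–Ellis theorem (Dembo and Zeitouni, 1998, Theorem 2.3.6) therefore gives, for $u'>u$,
$$\mathrm P_\eta\{\xi_m>Ku\}\ge n^{-\psi_\delta^*(u')-o(1)},$$
where $\psi^*_\delta$ is the Legendre transform of $\psi_\delta$.

Put $\vartheta_\delta=\inf_{s>0}(1+\psi_\delta(s))/s$. Then $\psi^*_\delta(0)=0$ and $\psi_\delta^*(\vartheta_\delta)\le1$, so $\psi_\delta^*<1$ on $[0,\vartheta_\delta)$ by convexity. For each $u<\vartheta_\delta$, it follows that $\max_m\xi_m>Ku$ with probability tending to $1$.

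As $\delta\downarrow0$, $\psi_\delta$ increases to $\psi_0$. Since $\psi_\delta(s)/s$ is nondecreasing in $s$, this implies $\vartheta_\delta\to\theta$. As $T_n\ge0$, we conclude that $\mathrm ET_n\to\theta$.

*Almost sure convergence.* The function $\eta\mapsto\mathrm E_XT_n$ is convex. Its Euclidean Lipschitz constant is at most
$$\frac{\gamma}{Ky}\,\mathrm E\Bigl(\sum_{l\le n}X_l^2\Bigr)^{1/2}\le\frac C{w_n}.$$
Talagrand's concentration inequality for convex Lipschitz functions of independent signs (see Boucheron, Lugosi and Massart, 2013, Chapter 7) gives
$$\mathrm P\{|\mathrm E_XT_n-\mathrm ET_n|>\epsilon\}\le C\exp(-\epsilon^2w_n^2/C).$$
These bounds are summable along $n=\lfloor\sigma^j\rfloor$ for every $\sigma>1$. So $\mathrm E_XT_n\to\theta$ almost surely along each such sequence.

Finally, $n^{\gamma-1}Ky\,\mathrm E_XT_n$ is nondecreasing in $n$, and $n^{\gamma-1}Ky$ is regularly varying. Letting $\sigma\downarrow1$ through the rationals gives convergence along all integers. ∎
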